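# Nearly Matching Bounds to the Mismatch Capacity of Nearest-Neighbor Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mismatch capacity of nearest-neighbor decoding, optimized over all codebooks, up to lower-order terms. For power $P$ and i.i.d. additive noise of any distribution, it is within a universal constant of $\log(1+\sqrt P/D)$, where $D$ is the mean absolute deviation of the noise. It is therefore not governed by the variance, and it can be asymptotically twice the LM rate. For noise with arbitrary memory, we show that the capacity is within $(1+o(1))\log\bar R$ of an exponent $\bar R$ defined by the smallest convex set that is likely to contain the noise. The coefficient of the logarithm is optimal. Finally, for Ricean fading with a decoder that uses only the mean gain, we find the exact fraction of the Shannon capacity that is achievable at high signal-to-noise ratio.

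## I. Introduction and Preliminaries

We study communication when the decoder is fixed in advance and only the codebook can be designed [1]–[3]. The largest achievable rate is the mismatch capacity. The most widely used fixed decoder returns the codeword closest to the channel output in Euclidean distance. It is optimal for white Gaussian noise, but it is routinely applied when the noise is impulsive or correlated, or when the channel gain is imperfectly known.

Much is known about the rates that this decoder achieves with random codes. Lapidoth [4] showed that Gaussian codebooks achieve exactly $\frac12\log(1+P/\sigma^2)$ for any ergodic noise of power $\sigma^2$. This result was refined to second order in [5] and extended to fading and to generalized decoders in [6]–[8]. The converse parts of these works concern the chosen ensemble, and do not apply to other codes. Higher rates can be obtained from the LM rate [1], [9] and from superposition coding [10], [11].

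Converses valid for all codes are more recent. Asadi Kangarshahi and Guillén i Fàbregas [12] obtained a single-letter bound from an auxiliary channel whose decoding errors force errors on the true channel. Somekh-Baruch [13], [14] enlarged the class of auxiliary channels. A gap to the achievable rates remains in general; see [15] for a recent account. A multiletter formula is known for stochastic decoders [16]. To our knowledge, the mismatch capacity of nearest-neighbor decoding under general noise has not been determined even to first order.

In this paper we give upper and lower bounds that agree to first order, and to within a constant for i.i.d. noise. The upper bounds use the convexity of the decision regions: a region that contains the typical noise vectors also contains their convex hull. The main new step is a construction showing that this is almost the only loss. Given any symmetric convex body, we build a codebook of nearly optimal size whose Euclidean Voronoi cells all contain that body. We do not determine the constant term of the capacity, and we do not treat general metrics.

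Section II fixes the notation. Section III states the results and gives examples. Section IV constructs the codebooks, and Section V constructs the auxiliary channels. Section VI extends the construction to arbitrary convex bodies. Sections VII and VIII complete the proofs for additive noise and for fading, respectively.

## II. Notation and Preliminaries

Logarithms are natural. We write $|v|$ for the Euclidean norm, $B$ for the closed Euclidean unit ball, and $\gamma_P$ for the law of $n$ independent centered Gaussian variables of variance $P$. We abbreviate $\gamma=\gamma_1$.

A codebook $\mathcal C$ of length $n$ consists of $M$ vectors $x$ with $|x|^2\le nP$. The message is uniform, and the decoding metric is $q(x,y)=-|y-x|^2$. Ties count as errors, and $P_e$ denotes the average error probability. The mismatch capacity $C_q(P)$ is the supremum of $\liminf_n\frac1n\log M$ over sequences of codebooks with $P_e\to0$.

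The codeword $x$ is strictly closer than $x'$ to the point $x+z$ if and only if
$$2\langle x'-x,z\rangle<|x'-x|^2. \tag{1}$$
The *cell* of $x$ is the open convex set of outputs decoded to $x$.

A *symmetric body* is a compact convex set $K=-K$ with nonempty interior. Its support function $h_K(v)=\max_{z\in K}\langle v,z\rangle$ is a norm, whose unit ball is the polar body $K^\circ$.

**Definition 1.** A codebook is *adapted* to a norm $\|\cdot\|$ if $\|x-x'\|<|x-x'|^2$ for any two of its codewords.

By (1), a codebook adapted to $2h_K$ is decoded correctly whenever the additive noise lies in $K$.

For a memoryless real channel, the LM rate is
$$R^{\rm LM}(P)=\sup_{P_X:\ \mathbb E X^2\le P}\ \inf I(X';Y), \tag{2}$$
where the infimum is over all $X'$, jointly distributed with the output $Y$, such that $X'\sim P_X$ and $\mathbb E[X'Y]\ge\mathbb E[XY]$.

Let $\mathcal N(A,K)$ be the least number of translates of $K$ that cover $A$. We use three classical results in $\mathbb R^n$.

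* **Anderson [17].** If $K$ is a symmetric body, then $\gamma(z+K)\le\gamma(K)$ for all $z$.
* **Rogers–Shephard [18].** If a convex body $K$ contains the origin, then $\operatorname{vol}\operatorname{conv}(K\cup-K)\le2^n\operatorname{vol}K$.
* **Pisier [19, Ch. 7].** For each $\alpha>1/2$ there is $c\ge1$, depending only on $\alpha$, such that every symmetric body $K$ admits a centered ellipsoid $\mathcal E$ with
$$\max\{\mathcal N(\mathcal E,tK),\ \mathcal N(\mathcal E^\circ,tK^\circ)\}\le\exp(cn\,t^{-1/\alpha})\quad\text{for all }t\ge1. \tag{3}$$

## III. Main Results

The first two results concern the real channel $\mathbf Y=x+\mathbf N$, with noise independent of the message.

**Theorem 1.** *Let the noise be i.i.d. with the law of a nonconstant random variable $N$. If $\mathbb E|N|<\infty$ and $D=\mathbb E|N-\mathbb EN|$, then for all $P>0$,*
$$\log\Big(1+\frac{\sqrt P}{D}\Big)-6\ \le\ C_q(P)\ \le\ \log\Big(1+\frac{\sqrt P}{D}\Big)+\frac32. \tag{4}$$
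*If $\mathbb E|N|=\infty$, then $C_q(P)=0$.*

For general noise, define
$$\beta_n(\epsilon)=\inf\{\gamma_P(K):\ K\text{ a symmetric body},\ \mathbb P[\mathbf N\in K]\ge1-\epsilon\},$$
$$\bar R=\lim_{\epsilon\downarrow0}\ \liminf_{n\to\infty}\ -\frac1n\log\beta_n(\epsilon). \tag{5}$$
Thus $\bar R$ is the Stein exponent for testing the noise against a white Gaussian signal of power $P$, when the acceptance region must be convex and symmetric.

**Theorem 2.** *For each $\eta\in(0,\frac12]$ there is a constant $c_\eta$, depending only on $\eta$, with the following property. For every $P>0$ and every sequence of noise vectors with $\sup_n\frac1n\mathbb E\|\mathbf N\|_1<\infty$,*
$$\bar R-(1+\eta)\log(1+\bar R)-c_\eta\ \le\ C_q(P)\ \le\ \bar R+2. \tag{6}$$
*If $\bar R=\infty$, then $C_q(P)=\infty$.*

No stationarity, ergodicity or symmetry of the noise is assumed.

*Proof Outline:*

* In Section IV we start from a sphere packing and thin it once at each distance scale. The rate lost at successive scales is summable, and the surviving set is adapted to the required norm.
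* In Section V we show that a good code for i.i.d. noise is also good for uniform noise of any width below $D$.
* In Section VI we split the space along the axes of Pisier's ellipsoid and apply the construction in each part.
* In Section VII we combine these steps with a volume bound. ∎

**Remark 1.** The proof of the upper bound in (6) applies to every decoder whose decision regions are convex and contain their codewords. This includes nearest-neighbor decoding after any whitening filter. With a suitable codebook, the plain Euclidean decoder comes within a logarithmic term of all such decoders.

**Remark 2.** Coordinates in which all codewords vanish do not affect the decoder, so the power can be concentrated on a fraction of the block. Theorem 1 then shows that, for i.i.d. noise and any $P>0$, the mismatch capacity is positive if and only if $\mathbb E|N|<\infty$.

The logarithmic term in (6) cannot be removed, and its coefficient cannot be reduced below one.

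**Proposition 1.** *There are noise sequences as in Theorem 2, with $\bar R$ finite and arbitrarily large, for which $C_q(P)\le\bar R-\log(1+\bar R)+14$.*

*Proof:* The proof is in Appendix A. ∎

Our last result concerns the complex fading channel
$$Y_i=H_ix_i+N_i,\qquad H_i\sim\mathcal{CN}(1,\sigma^2),\quad N_i\sim\mathcal{CN}(0,1), \tag{7}$$
where $\sigma>0$ and all variables are independent. The decoder takes the gain to be $1$. With Gaussian codebooks the rate stays bounded as $P\to\infty$ [6], whereas the Shannon capacity is $\log\log P+O(1)$ [20].

Put $F=\operatorname{Re}H$. The function $t\mapsto\mathbb E[F\,1\{F\le t\}]$ is negative at $0$ and increases to $1$ on $(0,\infty)$. Let $\tau>0$ be its positive zero, and let $p=\mathbb P[F\le\tau]\in(0,1)$.

**Theorem 3.** *For the channel (7),*
$$\lim_{P\to\infty}\frac{C_q(P)}{\log\log P}=1-p.$$

### A. Examples

**Example 1 (Impulsive noise).** Let $P\ge1$. Let $N$ equal $P$ or $-P$ with probability $1/(2P)$ each, and $0$ otherwise. The variance is $P$, while $D=1$.

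| Quantity | Value |
|---|---|
| Rate of Gaussian codebooks [4] | $\frac12\log2$ |
| LM rate with the best input (Appendix B) | at most $\frac14\log P+3$ |
| Mismatch capacity (Theorem 1) | $\frac12\log P+O(1)$ |
| Shannon capacity | $\infty$ |

None of the three classical quantities gives the mismatch capacity to first order.

**Example 2 (Stable noise).** Symmetric stable noise of index below $2$ has infinite variance. If the index exceeds $1$, Theorem 1 nevertheless gives $C_q(P)=\frac12\log P+O(1)$ as $P\to\infty$. If the index is at most $1$, as for Cauchy noise, no codebook achieves a positive rate.

**Example 3 (Fading).** For $\sigma^2=\pi$ in (7), one finds $\tau=1$ and $p=1/2$. The mismatch capacity is then asymptotically one half of the Shannon capacity.

## IV. Codebook Construction

In this section we construct large adapted codebooks. The first lemma is a form of the random partitioning method of [21]. The idea of keeping only the points that stay away from the boundaries of partitions at every scale appears in the work of Mendel and Naor on metric Ramsey theory [22].

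**Lemma 1.** *Let $\mathcal S\subset\mathbb R^k$ be finite, let $T$ be compact with positive volume, and let $g>0$. There is $\mathcal S'\subset\mathcal S$ with*
$$|\mathcal S'|\ge|\mathcal S|\,\frac{\operatorname{vol}T}{\operatorname{vol}(T+gB)}$$
*such that any two points of $\mathcal S'$ at distance at most $g$ lie in a common translate of $T$.*

*Proof:* Draw $z_1,z_2,\dots$ independently and uniformly from a ball containing $\mathcal S-(T+gB)$. For $x\in\mathcal S$, let $i(x)$ be the first index with $x-z_i\in T+gB$. Keep $x$ if $x-z_{i(x)}\in T$. Since $x-z_{i(x)}$ is uniform on $T+gB$, some realization keeps at least the stated number of points.

Suppose that $x$ and $x'$ are kept and $|x-x'|\le g$. Then $x'-z_{i(x)}\in T+gB$, so $i(x')\le i(x)$. By symmetry the indices are equal, and both points lie in $z_{i(x)}+T$. ∎

**Lemma 2.** *Let $\|\cdot\|$ be a norm on $\mathbb R^k$, and let $0<g_0<g_1<\cdots$ tend to infinity. For $j\ge1$, let $T_j$ be a compact set of positive volume whose $\|\cdot\|$-diameter is at most $g_{j-1}^2$. Then, for every $\rho>0$, the ball $\rho B$ contains an adapted codebook with*
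$$|\mathcal C|\ge\Big(\frac{\rho}{g_0}\Big)^k\prod_{j\ge1}\frac{\operatorname{vol}T_j}{\operatorname{vol}(T_j+g_jB)}. \tag{8}$$

*Proof:* Take a maximal subset of $\rho B$ with pairwise distances greater than $g_0$. The balls of radius $g_0$ around its points cover $\rho B$, so it has at least $(\rho/g_0)^k$ points. Apply Lemma 1 with $(T_j,g_j)$ for $j=1,2,\dots$, stopping after a step with $g_j\ge2\rho$.

Any two surviving points satisfy $g_{j-1}<|x-x'|\le g_j$ for one of these steps $j$. They lie in a common translate of $T_j$, and hence
$$\|x-x'\|\le g_{j-1}^2<|x-x'|^2.\qquad∎$$

The permitted size of $T_j$ grows quadratically with the scale, while the margin $g_j$ grows only linearly. This is why the product in (8) converges in our applications. For i.i.d. noise we take the $T_j$ to be cubes.

**Lemma 3.** *If $T\subset\mathbb R^n$ is a cube of side $a$ and $u>0$, then*
$$\frac1n\log\frac{\operatorname{vol}(T+ua\sqrt n\,B)}{\operatorname{vol}T}\le\min\Big\{2.8\,u^{2/3},\ \log(1+u)+\frac32\Big\}.$$

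*Proof:* By scaling, take $a=1$. For $s>0$, the function $\exp(-\operatorname{dist}(z,T)^2/(2s^2))$ factors over the coordinates and has integral $(1+\sqrt{2\pi}\,s)^n$. It is at least $\exp(-nu^2/(2s^2))$ on $T+u\sqrt nB$. The left side is therefore at most
$$\log(1+\sqrt{2\pi}\,s)+\frac{u^2}{2s^2}.$$
The choice $s=(2\pi)^{-1/6}u^{2/3}$ gives at most $\frac32(2\pi)^{1/3}u^{2/3}\le2.8u^{2/3}$. The choice $s=u$ gives the second bound. ∎

**Lemma 4.** *For all $n$ and all $P,D>0$, the ball $\sqrt{nP}B\subset\mathbb R^n$ contains a codebook adapted to the norm $2nD\|\cdot\|_\infty$ with*
$$\frac1n\log|\mathcal C|\ge\log\frac{\sqrt P}{D}-5.8.$$

*Proof:* Let $g_j=2D\sqrt n\,8^{j+2}$, and let $T_j$ be an axis-parallel cube of side $2D\,8^{2j+2}$. Its diameter in the given norm is $g_{j-1}^2$. By Lemma 3 with $u=8^{-j}$, the $j$th factor in (8) is at least $\exp(-2.8\,n\,4^{-j})$. The rate is thus at least $\log(\sqrt P/D)-\log128-2.8/3$. ∎

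For other norms, a bound on covering numbers replaces the explicit cubes.

**Lemma 5.** *Let $\|\cdot\|$ be a norm on $\mathbb R^k$, and let $b>0$. Suppose that, for every $t\ge1$, the ball $B$ is a union of at most $e^{k/t}$ compact sets of $\|\cdot\|$-diameter at most $tb$. Then $\rho B$ contains an adapted codebook of size at least $(e^{-8}\rho/b)^k$.*

*Proof:* Put $g_j=2^{j+1}b$ and $t_j=2^{(j-1)/2}$. For $j\ge1$, the ball $t_jg_jB$ is a union of at most $e^{k/t_j}$ compact sets of diameter at most $t_j^2g_jb=g_{j-1}^2$. Let $T_j$ be one of largest volume. Since $T_j+g_jB\subset(t_j+1)g_jB$,
$$\frac{\operatorname{vol}T_j}{\operatorname{vol}(T_j+g_jB)}\ge e^{-k/t_j}\Big(1+\frac1{t_j}\Big)^{-k}\ge e^{-2k/t_j}.$$
Lemma 2 gives the result, because $\log2+\sum_{j\ge1}2/t_j<8$. ∎

## V. Connecting Decoding Errors on Two Channels

Following the approach of [12], we now transfer errors from an auxiliary channel to the true one. Our auxiliary output is a conditional mean of the true output. On finite alphabets, such channels belong to the class used in [14]. The next lemma gives a direct argument that also covers unbounded outputs.

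**Lemma 6.** *Consider a real or complex channel, and a random state independent of the message. Suppose that, conditionally on the codeword and the state:*

1. *the outputs $Y_i$ are independent, with means $\hat Y_i$;*
2. *every real linear functional $Z$ of a single $Y_i-\hat Y_i$ satisfies $\mathbb EZ^4\le\kappa(\mathbb EZ^2)^2<\infty$, where $\kappa\ge3$ is a constant.*

*Then the nearest-neighbor decoder applied to $\hat{\mathbf Y}$ has error probability at most $4\kappa P_e$.*

*Proof:* Fix a message and a state for which $\hat{\mathbf Y}$ is decoded wrongly. Let $x$ be the transmitted codeword, and let $x'$ be a competitor at least as close to $\hat{\mathbf Y}$. By (1), $\mathbf Y$ is also decoded wrongly whenever
$$Z=\langle x'-x,\mathbf Y-\hat{\mathbf Y}\rangle\ge0,$$
where the inner product is the real one. If $Z=0$ almost surely, this has probability one.

Otherwise, $Z$ is a sum of independent centered terms, and expanding its fourth moment gives $\mathbb EZ^4\le\kappa(\mathbb EZ^2)^2$. Hölder's inequality gives $\mathbb EZ^2\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}$. Together with the Cauchy–Schwarz inequality, this yields
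$$\sqrt{\mathbb EZ^2/\kappa}\le\mathbb E|Z|=2\,\mathbb E[Z\,1\{Z>0\}]\le2\sqrt{\mathbb EZ^2\ \mathbb P[Z>0]}.$$
Hence $\mathbb P[Z\ge0]\ge1/(4\kappa)$. Averaging over the message and the state proves the lemma. ∎

We next show that any noise contains a uniform component in this sense. Set $D=\infty$ if $\mathbb E|N|=\infty$.

**Lemma 7.** *Let $0<w<D$. One can define $N$ jointly with independent variables $S$ and $U$, with $U$ uniform on $[-w/2,w/2]$, so that*
$$\mathbb E[N\mid S,U]=m(S)+U$$
*for some function $m$, and so that the conditional kurtosis of $N$ given $(S,U)$ is bounded. If $N$ is bounded, $S$ can be taken constant.*

*Proof:* Let $\nu$ be the law of $N$. We first write $\nu$ as a mixture of laws $\nu_S$ of bounded support, each with mean absolute deviation $D_S\ge w$. If $N$ is bounded, take $\nu_S=\nu$.

Otherwise, choose $t_0$ with $\mathbb P[|N|\le t_0]\ge1/2$. Choose $t\ge t_0+2w$ such that $\theta=\mathbb P[|N|>t]\le1/4$. Let $\nu_1$ and $\nu_2$ be the laws of $N$ conditioned on $|N|\le t_0$ and on $|N|>t$. Then
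$$\nu=(1-2\theta)\nu_0+\theta\nu_1+\theta\nu_2,$$
where $\nu_0$ is a probability measure on $[-t,t]$ that dominates $\nu/2$ on that interval.

As $t\to\infty$, the mean absolute deviation of $\nu_0$ tends to $D$. For finite $D$ this follows from dominated convergence. For infinite $D$ it follows from the lower bound $\frac12\iint|a-b|\,d\nu_0(a)\,d\nu_0(b)$. Fix $t$ so that this deviation is at least $w$.

With probability $1-2\theta$, let $\nu_S=\nu_0$. With probability $2\theta$, draw $a\sim\nu_1$ and $b\sim\nu_2$, and let $\nu_S$ be uniform on $\{a,b\}$. In the second case $D_S=|a-b|/2\ge w$. This gives the required mixture.

Now let $m(S)$ be the mean of $\nu_S$, and let $p_S=\nu_S((m(S),\infty))$. Given $(S,U)$, draw $N$ from the density
$$z\mapsto1+\frac{2U}{D_S}\big(1\{z>m(S)\}-p_S\big)$$
with respect to $\nu_S$. This function integrates to one and is at least $\min(p_S,1-p_S)>0$. Its average over $U$ is $1$, so $N$ has law $\nu$. The conditional mean is $m(S)+U$, because $\int(z-m(S))_+\,d\nu_S=D_S/2$.

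The conditional variance is at least $\min(p_S,1-p_S)\operatorname{Var}(\nu_S)$. The conditional kurtosis is therefore at most
$$\frac{(\operatorname{diam}\operatorname{supp}\nu_S)^2}{\min(p_S,1-p_S)\operatorname{Var}(\nu_S)}.$$
This is a fixed finite number for $\nu_0$, and it equals $8$ for each two-point law. ∎

## VI. From Ellipsoids to Convex Bodies

This section proves the geometric statement behind Theorem 2. Related comparisons between ordinary packings and packings separated by hyperplanes arise in the duality theory of metric entropy [23], [24]. Here the separating hyperplanes must be the Euclidean bisectors, and the leading term of the rate must be preserved.

**Theorem 4.** *For each $\eta\in(0,\frac12]$ there is a constant $c_\eta$ with the following property. If $K\subset\mathbb R^n$ is a symmetric body with $\gamma(K)\le e^{-nr}$, where $r\ge0$, then $\sqrt nB$ contains a codebook adapted to $2h_K$ with*
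$$\frac1n\log|\mathcal C|\ge r-(1+\eta)\log(1+r)-c_\eta.$$

*Proof:* Put $\alpha=\frac12+\eta\le1$, and take $c$ and $\mathcal E$ from (3). In suitable orthonormal coordinates,
$$\mathcal E=\Big\{z:\sum_iz_i^2/a_i^2\le n\Big\}.$$
Define $j_i=\max\{0,\lfloor\log(1/a_i)\rfloor\}$ and $s=\frac1n\sum_ij_i$. Let $E_j$ be the span of the axes with $j_i=j$, and let $k_j$ be its dimension. Only indices with $k_j>0$ are considered below.

*Part 1: the size of the axes.* The ellipsoid contains the box $\prod_i[-a_i,a_i]$. The standard Gaussian measure of $[-a_i,a_i]$ is at least $e^{-1}\min(a_i,1)\ge e^{-j_i-2}$. By Anderson's inequality and (3) with $t=1$,
$$e^{-n(s+2)}\le\gamma(\mathcal E)\le e^{cn}\gamma(K).$$
Therefore
$$s\ge r-c-2. \tag{9}$$

*Part 2: a codebook in each subspace.* For $j\ge1$, the axes in $E_j$ have $a_i\le e^{-j}$. Hence the unit ball of $E_j$ lies in $\sqrt n\,e^{-j}\mathcal E^\circ$.

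Given $t\ge1$, apply (3) with $t'=t(cn/k_j)^\alpha$ in place of $t$. It shows that this unit ball is covered by at most $\exp(k_jt^{-1/\alpha})\le e^{k_j/t}$ translates of $t'\sqrt n\,e^{-j}K^\circ$. In the norm $2h_K$, each translate has diameter $tb_j$, where
$$b_j=4\sqrt n\,e^{-j}(cn/k_j)^\alpha.$$
Intersect the translates with the unit ball of $E_j$, and apply Lemma 5 in $E_j$ with $\rho=\sqrt{k_j}$. We obtain a codebook $\mathcal C_j\subset E_j\cap\sqrt{k_j}B$, adapted to $2h_K$, with
$$\log|\mathcal C_j|\ge k_j\Big(j-(1+\eta)\log\frac n{k_j}-c_1\Big),\qquad c_1=8+\log(4c). \tag{10}$$
For $j=0$ we take $\mathcal C_0=\{0\}$, which also satisfies (10).

*Part 3: the sum of the codebooks.* Let $\mathcal C=\sum_j\mathcal C_j$. By orthogonality, $\mathcal C\subset\sqrt nB$ and $|\mathcal C|=\prod_j|\mathcal C_j|$. If $v=\sum_jv_j$ is a nonzero difference of codewords, then
$$2h_K(v)\le\sum_j2h_K(v_j)<\sum_j|v_j|^2=|v|^2.$$
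So $\mathcal C$ is adapted.

The distribution $(k_j/n)_j$ on the nonnegative integers has mean $s$. Its entropy is at most that of the geometric distribution with this mean, which is at most $1+\log(1+s)$. Writing $f(s)=s-(1+\eta)\log(1+s)$ and summing (10), we get
$$\frac1n\log|\mathcal C|\ge f(s)-c_1-\frac32.$$
The function $f$ increases on $[\frac12,\infty)$. If $r\ge c+3$, then (9) gives $f(s)\ge f(r-c-2)\ge f(r)-c-2$, and the theorem holds with $c_\eta=c+c_1+4$. If $r<c+3$, the claimed lower bound is negative. ∎

## VII. Proof of the Main Theorems

### A. Proof of Theorem 1

*Lower bound.* Let $\mu=\mathbb EN$, and fix $D<D_1<D_2$. Take the codebook of Lemma 4 with parameter $D_2$. The coordinate sums of its codewords lie in $[-n\sqrt P,n\sqrt P]$. At a rate loss of $o(1)$, we keep only codewords whose sums lie in one interval of length $1$.

Every nonzero difference $v$ of codewords satisfies $2nD_2\|v\|_\infty<|v|^2\le n\|v\|_\infty^2$, so $\|v\|_\infty>2D_2$. By the law of large numbers, $\sum_i|N_i-\mu|\le nD_1$ with probability tending to one. On this event, for large $n$ and all such $v$,
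$$\langle v,\mathbf N\rangle\le nD_1\|v\|_\infty+|\mu|\le nD_2\|v\|_\infty<\frac{|v|^2}2.$$
By (1), decoding is correct. Letting $D_2\downarrow D$ gives $C_q(P)\ge\log(\sqrt P/D)-5.8$. This implies the lower bound in (4) when $\sqrt P/D\ge5$. Otherwise that bound is negative.

*Upper bound.* Fix $0<w<D$, and apply Lemma 7 independently in each coordinate. By Lemma 6, a sequence of codes with $P_e\to0$ is also reliable for the output $\hat Y_i=X_i+m(S_i)+U_i$.

A receiver that is also given the $S_i$ effectively observes $\mathbf X+\mathbf U$. This vector lies in $T+\sqrt{nP}B$, where $T=[-w/2,w/2]^n$. Hence
$$I(\mathbf X;\hat{\mathbf Y})\le I(\mathbf X;\mathbf X+\mathbf U)\le\log\frac{\operatorname{vol}(T+\sqrt{nP}B)}{\operatorname{vol}T}.$$
Fano's inequality and Lemma 3 give
$$C_q(P)\le\min\Big\{2.8\Big(\frac{\sqrt P}w\Big)^{2/3},\ \log\Big(1+\frac{\sqrt P}w\Big)+\frac32\Big\}.$$
Let $w\uparrow D$. This proves the upper bound in (4), and it gives $C_q(P)=0$ when $D=\infty$. ∎

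### B. Proof of Theorem 2

After scaling, we may take $P=1$.

*Lower bound.* There is nothing to prove if $\bar R=0$. Let $0\le r<\bar R$. By (5), for large $n$ there are symmetric bodies $K_n$ with $\gamma(K_n)\le e^{-nr}$ and $\mathbb P[\mathbf N\in K_n]\to1$. The codebooks of Theorem 4 have $P_e\le\mathbb P[\mathbf N\notin K_n]$. It remains to let $r\uparrow\bar R$.

*Upper bound.* Let $R>0$ be achievable. After discarding half of the codewords, we have codes with $M\ge e^{nR-o(n)}$ and maximal error probability at most $\epsilon_n$, where $0<\epsilon_n\to0$. Fix $\epsilon\in(0,1)$. It suffices to prove
$$\beta_n(\epsilon)\le e^{-n(R-2)+o(n)}. \tag{11}$$

Let $v_n(\delta)$ be the infimum of the volumes of compact convex sets that contain the origin and contain $\mathbf N$ with probability at least $1-\delta$. Requiring nonempty interior does not change this infimum.

Suppose first that $v_n(\epsilon)\le e^{-nR}$. The Rogers–Shephard inequality gives $\beta_n(\epsilon)\le(2\pi)^{-n/2}2^ne^{-nR}$, and (11) follows.

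Suppose now that $v_n(\epsilon)>e^{-nR}$. Choose $A>0$ with $\mathbb E\|\mathbf N\|_1\le nA$ for all $n$. Markov's inequality, applied to the $\ell_1$ ball of radius $2nA/\epsilon$, gives $v_n(\epsilon/2)\le(4eA/\epsilon)^n$. Thus $\log v_n$ decreases by only $O(n)$ over $[\epsilon/2,\epsilon]$. The number of disjoint steps of length $\epsilon_n$ in this interval tends to infinity. Hence there is $\delta\in[\epsilon/2,\epsilon-\epsilon_n]$ with
$$v_n(\delta+\epsilon_n)\ge e^{-o(n)}v_n(\delta).$$
Choose a convex body $K$ admissible for $v_n(\delta)$ with $\operatorname{vol}K\le2v_n(\delta)$. Put $L=\operatorname{conv}(K\cup-K)$, so that $\beta_n(\epsilon)\le\gamma(L)$.

For each codeword $x$, let $K_x$ be the set of $z\in K$ such that $x+z$ lies in the closure of the cell of $x$. This set is compact and convex, contains the origin, and contains $\mathbf N$ with probability at least $1-\delta-\epsilon_n$. Therefore
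$$\operatorname{vol}K_x\ge e^{-o(n)}\operatorname{vol}K\ge e^{-o(n)}2^{-n}\operatorname{vol}L.$$
The sets $x+K_x$ have disjoint interiors and lie in $\sqrt nB+L$. It follows that
$$M\le e^{o(n)}\,2^n\,\frac{\operatorname{vol}(\sqrt nB+L)}{\operatorname{vol}L}. \tag{12}$$

If $z\in\sqrt nB+L$, then $z+2L$ contains $u+L$ for some $u$ with $|u|\le\sqrt n$. By the symmetry of $L$,
$$\gamma(u+L)=e^{-|u|^2/2}\int_L\cosh\langle u,y\rangle\,d\gamma(y)\ge e^{-n/2}\gamma(L).$$
Integrating over $z$ gives
$$2^n\operatorname{vol}L=\int_{\mathbb R^n}\gamma(z+2L)\,dz\ge e^{-n/2}\gamma(L)\operatorname{vol}(\sqrt nB+L).$$
With (12), this yields $M\gamma(L)\le4^ne^{n/2+o(n)}$. Since $\log4+\frac12<2$, we obtain (11). ∎

## VIII. Fading Channels

In this section we prove Theorem 3. The constants may depend on $\sigma$, but not on $P$.

### A. Upper Bound

Put $\hat H=H\,1\{F>\tau\}$, and take $(\hat H_i,N_i)_{i\le n}$ as the state. If $\hat H_i\ne0$, the state and the input determine $Y_i$. If $\hat H_i=0$, the real and imaginary parts of $H_i$ are conditionally independent and have finite kurtosis. Both are centered, by the choice of $\tau$. Lemma 6 therefore applies with $\hat Y_i=\hat H_iX_i+N_i$.

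Reveal the indicators of $\{F_i>\tau\}$ to the auxiliary receiver. Fano's inequality gives
$$C_q(P)\le(1-p)\sup_{\mathbb E|X|^2\le P}I(X;\tilde Y),\qquad\tilde Y=\tilde HX+N,$$
where $\tilde H$ has the law of $H$ conditioned on $F>\tau$.

We bound this mutual information by the duality method of [20]. Since $\tilde H$ has a bounded density, the differential entropies satisfy
$$h(\tilde Y\mid X=x)\ge\max\{h(N),\,h(\tilde H)+\log|x|^2\}\ge\log(1+|x|^2)-O(1).$$
For $0<\theta\le1$, compare the law of $\tilde Y$ with the density $\frac\theta\pi(1+|y|^2)^{-1-\theta}$. Jensen's inequality, applied conditionally on $X$, gives
$$h(\tilde Y)\le\log\frac\pi\theta+(1+\theta)\,\mathbb E\log(1+|X|^2)+O(1).$$
Subtracting and taking $\theta=1/\log(1+P)$, we get $C_q(P)\le(1-p)\log\log P+O(1)$.

### B. Lower Bound

Fix $p'\in(p,1)$, and set
$$\delta=\frac{\tau(p'-p)}2,\qquad c=\mathbb E|F|+\mathbb E|\operatorname{Re}N|+1.$$
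Fix $\lambda>\max\{2,5c/\delta\}$, and let $\ell=\lfloor\log P/(2\log\lambda)\rfloor$. We take $n=\ell k$; other lengths are obtained by padding with zeros. Each codeword uses each of the real amplitudes $\lambda,\lambda^2,\dots,\lambda^\ell$ exactly $k$ times, so the power constraint holds. The amplitudes are placed by nested choices of positions, in the manner of refined superposition coding [11].

For $j=1,\dots,\ell$, let $\mathcal F_j$ be a maximal family of $k$-subsets of $\{1,\dots,jk\}$ in which distinct members satisfy $|S\setminus S'|>p'k$. For a fixed $S$, the number of $S'$ violating this condition is at most
$$2^k\sum_{i\le p'k}\binom{jk}i\le2^k(ej/p')^{p'k}\le(2e)^kj^{p'k}.$$
Since $\binom{jk}k\ge j^k$, we have $|\mathcal F_j|\ge(j^{1-p'}/(2e))^k$.

To form a codeword, proceed from $j=\ell$ down to $j=1$. At step $j$, a member of $\mathcal F_j$ selects, among the $jk$ unused positions in their natural order, the set $S_j$ that receives amplitude $\lambda^j$. The rate is at least
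$$\frac{1-p'}\ell\log\ell!-\log(2e)\ge(1-p')\log\ell-3. \tag{13}$$

The choice of $\tau$ gives $\mathbb E(\tau-F)_+=\tau p$. Hence, with probability tending to one as $k\to\infty$, the transmitted codeword $x$ satisfies, for all $t\le\ell$,
$$\sum_{i\in S_t}\big(|F_i|+|\operatorname{Re}N_i|\big)\le ck,\qquad\sum_{i\in S_t}(\tau-F_i)_+\le k(\tau p+\delta). \tag{14}$$
Assume (14), and put $y_i=\operatorname{Re}Y_i$. Then $\sum_{i\in S_t}|y_i|\le ck\lambda^t$ for all $t$.

Let $x'\ne x$ be a codeword with level sets $S'_t$, and let $j$ be the largest level with $S'_j\ne S_j$. Since $|S_j\setminus S_j'|>p'k$ and $F_i\ge\tau-(\tau-F_i)_+$, we obtain from (14) that
$$\sum_{i\in S_j\setminus S'_j}y_i\ge k\delta\lambda^j-ck.$$
Moreover, $x'-x=\lambda^j(1_{S_j'}-1_{S_j})+u$, where $u$ is supported on $S_1\cup\dots\cup S_j$ and $\|u\|_\infty\le\lambda^{j-1}$. The set $S'_j\setminus S_j$ lies in $S_1\cup\dots\cup S_{j-1}$. Consequently,
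$$\begin{aligned}\langle x'-x,y\rangle&\le-\lambda^j(k\delta\lambda^j-ck)+\lambda^j\sum_{t<j}ck\lambda^t+\lambda^{j-1}\sum_{t\le j}ck\lambda^t\\&\le k\lambda^{2j}\Big(\frac{5c}\lambda-\delta\Big)<0.\end{aligned}$$
All codewords have the same norm, so $x$ is decoded correctly.

Thus the rate (13) is achievable. Since $\log\ell=\log\log P+O(1)$ for fixed $p'$, letting $P\to\infty$ and then $p'\downarrow p$ completes the proof. ∎

## Appendix A

This appendix proves Proposition 1. Take $P=1$ and an integer $d\ge2$. Divide the coordinates into $d$ segments whose lengths differ by at most one, and put $k=\lceil n/d\rceil$. For a vector $z$, let $z^j$ agree with $z$ on segment $j$ and vanish elsewhere. Define
$$a_j=2^{-j},\qquad s=\frac1d\sum_{j=1}^d\log\frac1{a_j}=\frac{d+1}2\log2.$$
The noise is $\mathbf N=a_JG^J$, where $G$ is a standard Gaussian vector and $J$ is independent and uniform on $\{1,\dots,d\}$.

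*A lower bound on $\bar R$.* The body $\{z:\sum_j\|z^j\|_1/a_j\le n/d\}$ contains $\mathbf N$ with probability tending to one. Its volume is at most $(2e/d)^ne^{-ns+o(n)}$, and the Gaussian density is at most $(2\pi)^{-n/2}$. Hence
$$\bar R\ge s+\log d-1. \tag{15}$$

*An upper bound on $C_q$.* Let $X$ be uniform on a codebook from a sequence with $P_e\to0$. With independent standard Gaussian vectors $G_0,\dots,G_d$, define
$$V_0=X+\frac14\sum_ja_jG_0^j,\qquad V_t=X+\frac{a_t}4G_t\quad(1\le t\le d).$$
For $t\ge1$, form the vector that agrees with $V_t$ on the first $t$ segments and with $V_0$ on the others. It equals $X+u+w$, where
$$u=\frac{a_t}4\sum_{j\le t}G_t^j,\qquad w=\frac14\sum_{j>t}a_jG_0^j.$$
Let $\hat X_t$ be a codeword nearest to this vector.

With probability at least $1-dP_e$, all the points $X+a_jG_t^j$ lie in the cell of $X$. Since $\sum_{j\le t}a_t/(2a_j)<1$, convexity then puts $X+2u$ in that cell. On this event, $v=\hat X_t-X$ satisfies
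$$\frac{|v|^2}2\le\langle v,u+w\rangle\le\frac{|v|^2}4+|v||w|,$$
so $|v|\le4|w|$. Off this event, $|v|^2\le4n$. Therefore
$$\mathbb E|\hat X_t-X|^2\le\frac{ka_t^2}3+o(n).$$
The same bound holds for $t=0$, with $\hat X_0=V_0$ and $a_0=1$.

The noise in $V_{t+1}$ has standard deviation $a_t/8$. For $0\le t<d$, it follows that
$$I(X;V_{t+1}\mid V_0,\dots,V_t)\le\frac{\mathbb E|\hat X_t-X|^2}{2(a_t/8)^2}\le11k+o(n).$$
Since $\mathbb E|V_0|^2\le2n$, the Gaussian entropy bound gives $I(X;V_0)\le n(s+2)+o(n)$. At $t=d$ we have $w=0$, so $\hat X_d=X$ with probability tending to one. The chain rule and Fano's inequality now give $C_q(1)\le s+13$.

*Comparison.* By Theorem 2, $\bar R$ is finite, and by (15) it tends to infinity with $d$. The function $r-\log(1+r)$ is increasing for $r\ge0$, and $1\le s+\log d\le d$. Thus (15) gives
$$\bar R-\log(1+\bar R)\ge s-1\ge C_q(1)-14.\qquad∎$$

## Appendix B

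This appendix bounds the LM rate in Example 1. Fix an input $X$ with $\mathbb EX^2\le P$, and let $m\le\sqrt P$ be its mean absolute deviation about a median. We exhibit a feasible $X'$ in (2), noting that $\mathbb E[XY]=\mathbb EX^2$. We use the entropy bound $h(Z)\le\log(2e\,\mathbb E|Z-a|)$, valid for every constant $a$.

*Case 1: $m\le2$.* Take $U$ from Lemma 7 with $w=3/4$ and constant $S$, so that $\mathbb E[N\mid U]=U$. Put $Z=X+U$. Given $Z$, draw $X'$ from the conditional law of $X$, independently of everything else. Then $X'\sim P_X$ and
$$\mathbb E[X'Y]=\mathbb E[X'Z]=\mathbb E[XZ]=\mathbb EX^2.$$
Moreover,
$$I(X';Y)\le I(X;Z)\le\log\frac{2e(2+3/16)}{3/4}<3.$$

*Case 2: $m>2$.* Put $s=\sqrt{m/2}$ and $Z=X+sG$, with $G$ an independent standard Gaussian variable. Split $P_X$ at its median into upper and lower halves of equal mass, whose means differ by $2m$.

If $N=0$, draw $X'$ from the conditional law of $X$ given $Z$. If $N=P$ or $N=-P$, draw $X'$ from the upper or lower half, respectively, independently of $X$. Then $X'\sim P_X$ and
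$$\mathbb E[X'N]=m,\qquad\mathbb E[X'X]\ge\mathbb EX^2-s^2-\frac{\operatorname{Var}X}P\ge\mathbb EX^2-\frac m2-1.$$
So $X'$ is feasible. Finally,
$$I(X';Y)\le I(X';X,N)\le\log3+I(X;Z)\le\log3+\log\frac{2e(m+s)}{\sqrt{2\pi e}\,s}\le\frac14\log P+3.\qquad∎$$
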